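\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\begin{document}
\title{{\bf A Gelfand--Naimark Theorem for Sequential Effect Algebras}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\it Abstract. A sequential effect algebra is a system of yes-no
measurements with a product $a\circ b$, read as ``first $a$, then $b$'', which
obeys five axioms of Gudder and Greechie. We call it gentle if almost certain
measurements change the probabilities of later ones by at most a fixed amount
less than $1/2$. Our main result, Theorem 4.4, says that the state spaces of
gentle sequential effect algebras with a fair coin are exactly the state spaces
of unital JB-algebras. We assume no finiteness of dimension, no completeness and
no supply of sharp effects. It follows that the Bell correlations of these
algebras are exactly the commuting operator quantum correlations. Without
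gentleness, every compact convex set occurs as a state space. We also show that
on a simple unital $C^*$-algebra other than $M_2(\mathbb{C})$ every uniformly
continuous sequential product has the form found by Liu and Wu.}

\vskip 0.1in
{\bf 1. Introduction}

The yes-no measurements on a quantum system with Hilbert space $H$ form the set
${\cal E}(H)$ of operators $0\leq A\leq I$. Performing $A$ by the L\"uders rule
and afterwards performing $B$ amounts to the single measurement
$A\circ B=A^{1/2}BA^{1/2}$. Gudder and Greechie ([1]) proposed to forget the
Hilbert space and keep only the simplest properties of this product.

Recall that an {\it effect algebra} ([2]) is a set $E$ with elements $0\neq 1$
and a commutative, associative partial addition $\oplus$, such that each $a$ has
a unique complement $a'$ with $a\oplus a'=1$, and $a\oplus 1$ is defined only for
$a=0$. One writes $a\leq b$ if $b=a\oplus c$ for some $c$. A {\it state} is an
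additive map $\omega:E\to[0,1]$ with $\omega(1)=1$. Given a binary operation
$\circ$ on $E$, call $a$ and $b$ {\it compatible}, and write $a|b$, when
$a\circ b=b\circ a$. The operation is a {\it sequential product}, and $E$ is a
{\it sequential effect algebra}, when the following hold.

(S1). $a\circ(b\oplus c)=(a\circ b)\oplus(a\circ c)$ whenever $b\oplus c$ is defined.

(S2). $1\circ a=a$.

(S3). $a\circ b=0$ implies $a|b$.

(S4). $a|b$ implies $a|b'$, and $a\circ(b\circ c)=(a\circ b)\circ c$ for every $c$.

(S5). $c|a$ and $c|b$ imply $c|(a\circ b)$, and $c|(a\oplus b)$ if this sum is defined.

Gudder asked whether these axioms determine the product on ${\cal E}(H)$ ([3]).
Liu and Wu showed that they do not: in finite dimension
$A^{1/2+it}BA^{1/2-it}$ is a sequential product for each real $t$ ([4], see also
[5]). Behind that question lies a larger one, namely how much of quantum theory
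the axioms remember.

{\bf Problem 1.1.} Which sequential effect algebras are quantum mechanical, and
what form can their products take?

The natural meaning of ``quantum mechanical'' here is given by JB-algebras. A
unital {\it JB-algebra} is a complete order unit space with a Jordan product
$\bullet$, whose identity is the order unit, such that $-1\leq v\leq 1$ implies
$0\leq v\bullet v\leq 1$ ([6], 3.1.6). The self-adjoint part of a unital
$C^*$-algebra is an example. Apart from the exceptional algebra
$H_3(\mathbb{O})$, the factor representations of JB-algebras are Jordan algebras
of Hilbert space operators ([7]). The effects of every unital JB-algebra carry the
sequential product $U_{a^{1/2}}b$, where $U_c$ is the Jordan form of
$b\mapsto cbc$ ([8]).

The closest earlier result on Problem 1.1 is due to van de Wetering ([9]): a
finite dimensional order unit space with a continuous sequential product is a
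Euclidean Jordan algebra. His extension to infinite dimension needs monotone
$\sigma$-completeness and additional axioms. Monotone completeness also underlies
the structure and spectral theory in [10, 11]. It provides many sharp effects,
but it excludes every infinite dimensional separable $C^*$-algebra.

We use instead two operational conditions. A {\it coin} is an element $h$ with
$h\oplus h=1$ which is compatible with every element. If $E$ is the unit interval
of an ordered vector space, then $\frac12$ is a coin, because (S4) and (S5) give
$a|\frac12a$ and $a|\frac12a'$. We call $E$ {\it gentle} if it satisfies:

(G). There are $\eta>0$ and $\theta<\frac12$ such that, if $\omega(a)\geq1-\eta$
for all states $\omega$, then $|\omega(a\circ b)-\omega(b)|\leq\theta$ for all
$b\in E$ and all states $\omega$.

This is a very weak form of Winter's gentle measurement lemma ([12]). It holds
for $U_{a^{1/2}}b$, for the products of Liu and Wu, and for every continuous
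sequential product in finite dimension.

We prove that a gentle sequential effect algebra with a coin has the state space
of a JB-algebra, and that compatible effects multiply as in that algebra (Theorem
4.4). Hence its Bell correlations are quantum (Corollary 4.6). On a
$C^*$-algebra, the parameter of Liu and Wu is then the only freedom left to a
uniformly continuous product in an irreducible representation of dimension other
than two (Theorem 5.1). If (G) is omitted, the axioms put no restriction at all on
the state space (Theorem 6.2).

A characterization of JB-algebras by gauge-reversing maps is given in [13], and
derivations of bounds on quantum correlations from other principles in
[14, 15, 16]. The principle in [14] is a different kind of gentleness. We use none
of these results. Order derivations were introduced by Connes ([17]), and the way
to pass from the operators $T_p$ below to a Jordan product comes from Alfsen,
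Iochum and Shultz ([18], [19, Chapter 9]). In their theory the $T_p$ are supplied
by an assumed spectral theory. Our main work, in Section 3, is to construct them
when none is available.

\vskip 0.1in
{\bf 2. Sequential Product on the Space $V(E)$}

In this section $E$ is a sequential effect algebra with a coin $h$. Its states
form a compact convex set $S(E)$ under pointwise convergence. Let $V(E)$ be the
complete order unit space of continuous affine functions on $S(E)$, and put
$\hat a(\omega)=\omega(a)$. The state space of $V(E)$ is $S(E)$, and the
$\hat a$ span a dense subspace. We identify scalars with multiples of the order
unit, and write $[0,1]_V$ for the unit interval of an ordered space $V$.

{\bf Lemma 2.1.} $E$ is the unit interval of a partially ordered
$\mathbb{Z}[\frac12]$-module $G$ with order unit $1$. The set $S(E)$ is nonempty,
and each $g\in G$ for which $\hat g$ is strictly positive satisfies $g\geq0$.
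Moreover, $\{\hat a:a\in E\}$ is dense in $[0,1]_{V(E)}$.

Proof. From $a|a$ we get $a|a'$ and $a|1$, so $a\circ1=a$. Put
$a/2=h\circ a=a\circ h$. This is additive in $a$, and $a/2\oplus a/2=a$. Hence
halving is injective, and $a/2\oplus b/2=c/2$ implies $a\oplus b=c$. Also
$a/2\oplus b/2$ is always defined, as both terms are below $h$. So the direct limit
of $E\to E\to\cdots$ under halving is a uniquely $2$-divisible cancellative
commutative monoid containing $E$, in which $0$ is the only invertible element.
Let $G$ be its group of differences, ordered by this monoid. If $0\leq g\leq1$,
then for large $n$ we have $g=2^nb$ with $b\leq2^{-n}$ in $E$. The $2^n$-fold sum of
$b$ then exists in $E$, so $g\in E$. The states of $E$ are the states of $(G,1)$.

An ordered group with a nonzero order unit has a state, and if all states are
strictly positive on $g$, then $mg\geq1$ for some positive integer $m$
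([20], Chapter 4). Choose an integer $k\geq0$ with $g\geq-k$ and write $2^n=jm+r$,
$0\leq r<m$. For large $n$ we get $2^ng\geq j-mk\geq0$, so $g\geq0$. Finally, the
image of $G$ is dense in $V(E)$, and $g\in E$ whenever all values of $\hat g$ lie
in $(0,1)$. This gives the last assertion. $\Box$

For each state $\omega$, the map $b\mapsto\omega(a\circ b)$ is $\omega(a)$ times
a state. So there is a positive linear contraction $L_a$ of $V(E)$ with
$L_a\hat b=\widehat{a\circ b}$. We have $L_a1=\hat a$, $L_h=\frac12I$, and
$L_aL_b=L_bL_a=L_{a\circ b}$ when $a|b$. By (S4) and (S5), a maximal set of
pairwise compatible elements contains $h$ and $1$ and is closed under complements,
existing sums and products. We call it a {\it block}. On a block, $\circ$ is
commutative, associative and additive in both variables.

{\bf Lemma 2.2.} If $E$ is gentle, there is $M\geq1$ such that
$\|L_a-I\|\leq M\|1-\hat a\|$ for all $a\in E$.

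Proof. The elements $\hat b-\widehat{b'}$ are dense in the unit ball, so
$\|1-\hat a\|\leq\eta$ implies $\|L_a-I\|\leq2\theta<1$. Suppose that
$\|1-\hat a\|\leq\eta/n$. For $0\leq k\leq n$ we have
$\widehat{a^k}=L_a^k1\geq1-\eta$, so $\|L_a^k-I\|\leq2\theta$. Thus
$D=\frac1n\sum_{k<n}L_a^k$ has an inverse of norm at most $(1-2\theta)^{-1}$. From
$n(L_a-I)D=L_a^n-I$ we get $\|L_a-I\|\leq1/(n(1-2\theta))$. Together with the
general bound $\|L_a-I\|\leq2$, this proves the lemma. $\Box$

Let $V$ be a complete order unit space. A bounded operator $X$ on $V$ is an
{\it order derivation} if $e^{tX}$ is positive for all real $t$. This holds if and
only if $\omega(Xy)=0$ whenever $y\geq0$ and $\omega$ is a state with
$\omega(y)=0$. The order derivations form a norm closed real Lie algebra. For both
facts see [21], Chapter 1.

Let $u$ denote the identity function on $[0,1]$. An {\it $M$-flat} in $V$ is a
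positive unital linear map $\iota:C[0,1]\to V$, together with commuting order
derivations $\delta_f$, one for each continuous $0\leq f\leq1$, such that
$$\|\delta_f\|\leq M,\qquad \delta_f\iota(g)=\iota(fg)\quad(g\in C[0,1]).$$
We do not require $\iota$ to be injective. An element of the form $\iota(u)$ is
called {\it $M$-regular}.

{\bf Theorem 2.3.} If $E$ is gentle, then for each $a\in E$ there is an $M$-flat
in $V(E)$ with $\iota(u^k)=\widehat{a^k}$ for all $k\geq0$.

Proof. Define $\iota$ on polynomials by this formula, and take a block $C$
containing $a$. Say that $c\in C$ {\it represents} a polynomial $f$ if
$L_c\iota(g)=\iota(fg)$ for all polynomials $g$. The elements $1,h,a$ represent
$1,\frac12,u$. If $c,d$ represent $f,g$, then $c'$, $c\circ d$ and, when defined,
$c\oplus d$ represent $1-f$, $fg$ and $f+g$. Here we use that $c\circ a^k$ is
additive in $c\in C$.

In particular $\iota(u^k(1-u)^l)\geq0$. By Bernstein's theorem, every polynomial
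which is strictly positive on $[0,1]$ is a nonnegative combination of the
$u^k(1-u)^l$. So $\iota$ extends to a positive unital map on $C[0,1]$. Since
$1=\bigoplus_k\binom nk\,a^k\circ(a')^{n-k}$, each polynomial
$\sum_k\gamma_k\binom nku^k(1-u)^{n-k}$ with dyadic $\gamma_k\in[0,1]$ is
represented. These polynomials approximate every continuous $0\leq f\leq1$.

Let $f$ be continuous with $2^{-k}\leq f\leq1$, and let $c_n$ represent
polynomials $f_n\to f$. Given $0<\epsilon<1$, choose $d\in C$ representing a
polynomial $g$ with $1-\epsilon<2^kfg<1$ on $[0,1]$. For large $n$ the same holds
with $f_n$ in place of $f$, so $2^k(c_n\circ d)\in E$ by Lemma 2.1. With
$D=2^kL_d$, Lemma 2.2 gives $\|L_{c_n}D-I\|\leq M\epsilon$. Hence, for large $m,n$,
$$\|L_{c_n}-L_{c_m}\|\leq\|L_{c_n}(I-DL_{c_m})\|+\|(L_{c_n}D-I)L_{c_m}\|
\leq2M\epsilon .$$
So $L_{c_n}$ converges in norm to a positive operator $\Lambda_f$, which does not
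depend on the chosen sequence. The positive operator $D$ commutes with
$\Lambda_f$, and $\|\Lambda_fD-I\|\leq M\epsilon$. Letting $\epsilon\to0$ shows
that $\Lambda_f$ has a positive inverse. By passing to limits we also get
$$\Lambda_f\Lambda_g=\Lambda_{fg},\qquad\Lambda_f\iota(g)=\iota(fg),\qquad
\|\Lambda_f-I\|\leq M\|1-f\|.$$
For $0\leq f\leq1$, the operators $\Lambda_{\exp(-sf)}$, $s\geq0$, therefore form
a norm continuous semigroup $e^{-s\delta_f}$. These $\delta_f$ have all the
required properties. $\Box$

\vskip 0.1in
{\bf 3. Order Unit Spaces with Many Flats}

Throughout this section $V$ is a complete order unit space in which, for a fixed
$M\geq1$, the $M$-regular elements are dense in $[0,1]_V$. We omit $M$ from the
terminology. We work in the complete order unit space $W=V^{**}$. Its positive
cone is weak$^*$ closed, and $[0,1]_V$ is weak$^*$ dense in $[0,1]_W$. Let $\g$ be
the Lie algebra of order derivations of $W$. They need not be weak$^*$
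continuous. Operators on $V$ are identified with their second adjoints.

For an interior point $x$ of the positive cone put
$\|y\|_x=\inf\{r:\pm y\leq rx\}$, and use the same symbol for the associated
operator norm. Each linear order automorphism $g$ satisfies $\|gy\|_{gx}=\|y\|_x$.

{\bf Lemma 3.1.} (i) If $X\in\g$, $\|X\|\leq K$ and $y\in[0,1]_W$, then
$$\pm Xy\leq s^{-1}y+se^K\qquad(0<s\leq1).\eqno(1)$$
(ii) Every bounded net in $\g$ has a subnet converging pointwise weak$^*$ to an
element of $\g$.

(iii) The group $\Gamma$ generated by $\exp\g$ is transitive on the interior of
the positive cone of $W$.

Proof. Part (i) follows from $0\leq e^{\mp sX}y\leq y\mp sXy+s^2e^K$. In (ii) a
convergent subnet exists by weak$^*$ compactness. Its limit $X$ satisfies (1). So
$\omega(Xy)=0$ when $y\geq0$ and $\omega(y)=0$, which means that $X\in\g$.

For each flat, $\delta_u1=\iota(u)$. By density and (ii), $\g1=W$. Thus the map
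$X\mapsto e^X1$ has surjective derivative at $0$, and by the Graves open mapping
theorem its image is a neighbourhood of $1$. Hence $\Gamma1$ is open. If
$g_n\in\Gamma$ and $g_n1$ converges to an interior point $x$, then
$\|g_n^{-1}x-1\|=\|x-g_n1\|_{g_n1}\to0$, so $x\in\Gamma1$. The interior of the
cone is connected, and (iii) follows. $\Box$

A flat extends to bounded Borel functions, with values in $W$, by integration
against the measures $\omega\iota$, $\omega\in V^*$. The identity
$\delta_f\iota(g)=\iota(fg)$ persists for Borel $g$. We call $p=\iota(1_B)$, for a
flat $\iota$ and a Borel set $B$, a {\it spectral element}. Take a net of
continuous $0\leq f\leq1$ converging to $1_B$ against every measure. Lemma 3.1(ii)
gives $\delta\in\g$ with
$$\|\delta\|\leq M,\qquad\delta\iota(g)=\iota(1_Bg)$$
for all bounded Borel $g$. We call $\delta$ a {\it generator} for $p$. With
$q=1-p$ and $G_t=e^{t\delta}$ we have
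$$G_tp=e^tp,\qquad G_tq=q,\qquad\|G_ty\|=\|y\|_{q+e^{-t}p}.\eqno(2)$$

For the product of Liu and Wu, such a generator has eigenvalues $0$ and $1$ on the
diagonal blocks and eigenvalues of real part $\frac12$ on the off-diagonal blocks.
We shall prove that no other real parts can occur, and then discard the imaginary
parts.

{\bf Lemma 3.2.} Let $x\in V$ with $\frac12\leq x\leq\frac32$. Let
$q\in[0,1]_V$, or let $q=\iota(1_F)$ with $F$ closed. Then there is $X\in\g$ with
$$Xx=q,\qquad Xq\geq0,\qquad\|X\|\leq6M,\qquad
\|X\|_{q+\lambda}\leq6M\quad(\lambda>0).$$

Proof. The third condition follows from the fourth as $\lambda\to\infty$. Let
$v=\iota(u)$ be regular and let $\lambda>0$. Write $\log(1+u/\lambda)=sf$ with
$0\leq f\leq1$. Then $g=\lambda e^{s\delta_f}$ is an order automorphism of $V$
which commutes with $\delta_u$, and $g1=v+\lambda$. Consequently
$\|\delta_u\|_{v+\lambda}=\|\delta_u\|\leq M$. Also $\delta_u1=v$ and
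$\delta_uv=\iota(u^2)\geq0$. By density and Lemma 3.1(ii), the assertion holds
for $x=1$ and all $q\in[0,1]_V$, with $M$ in place of $6M$.

Next let $x=v+\frac12$ with $v$ regular, and take $g$ as above with $g1=x$. For
$q\in[0,1]_V$, let $Y$ be the operator just obtained for
$\frac12g^{-1}q\in[0,1]_V$, and put $X=2gYg^{-1}$. Then $Xx=q$, $Xq\geq0$ and
$\|X\|_{q+\lambda x}\leq2M$, whence $\|X\|_{q+\lambda}\leq6M$. Another limit gives
the result for every $x$.

Finally, let $q=\iota(1_F)$. Take continuous $0\leq f_n\leq1$ decreasing to $1_F$,
and let $X_n$ be the operator for $q_n=\iota(f_n)$. By (1),
$$X_nq=X_nq_n-X_n(q_n-q)\geq-s^{-1}(q_n-q)-se^{6M}.$$
Since $q_n\to q$ weak$^*$, a limit $X$ of a subnet satisfies $Xx=q$ and $Xq\geq0$.
If $\pm y\leq q+\lambda$, then $\pm X_ny\leq6M(q_n+\lambda)$, and so
$\pm Xy\leq6M(q+\lambda)$. $\Box$

{\bf Lemma 3.3.} Given $K,\rho>0$ and $\mu<\frac12$, there is $N$ such that
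$|\varphi(0)|\leq\rho$ for every entire function $\varphi$ satisfying
$|\varphi(z)|\leq Ke^{K|z|}$ on $\mathbb{C}$ and
$$|\varphi(t)|\leq Ke^{t/2}\quad(t\leq0),\qquad
|\varphi(t)|\leq Ke^{\mu t}\quad(0\leq t\leq N).$$

Proof. Otherwise Montel's theorem yields $\varphi\neq0$ satisfying these bounds
with $N=\infty$. For $\mu<\nu<\frac12$, the function $e^{-\nu z}\varphi(z)$ has
exponential type and decays exponentially at both ends of $\R$. Its Fourier
transform is real analytic, and has compact support by the Paley--Wiener theorem.
So it vanishes, a contradiction. $\Box$

The next lemma is the central step.

{\bf Lemma 3.4.} Given $0<\mu<\frac12$ and $\epsilon>0$, there is an integer $N$
with the following property. If $q$ is a spectral element and $y\in W$ satisfies
$$\pm y\leq e^{\mu k}(q+e^{-k})\qquad(k=0,1,\ldots,N),\eqno(3)$$
then $\pm y\leq8q+\epsilon$.

Proof. Choose an integer $j\geq0$ and then $\rho>0$ such that
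$e^{(\mu-1)j}+3\rho e^j\leq\epsilon/8$. We shall choose $N\geq j$ below.

Suppose first that $y\in V$ and $q=\iota(1_F)$ with $F$ closed. By (3),
$\|y\|\leq2$. Apply Lemma 3.2 to $x=1+y/4$ and $q$. Put $p=1-q$ and
$$w=Xp=q-Xq-\tfrac14Xy.$$
Let $\delta$ be a generator for $p$, and use the notation of (2). For
$0\leq k\leq N$ we have $\|w\|_{q+e^{-k}}\leq9Me^{\mu k}$ and
$G_k(q+e^{-k})\leq2$. Since $\|G_s\|\leq3$ for $0\leq s\leq1$, it follows that
$$\|G_tw\|\leq54Me^{\mu t}\qquad(0\leq t\leq N).$$
For $t\leq0$, (1) gives $\pm w\leq e^{-t/2}p+e^{t/2}e^{6M}$, and therefore
$$\|G_tw\|\leq(1+e^{6M})e^{t/2}\qquad(t\leq0).$$
Apply Lemma 3.3 to the functions $\omega(e^{z\delta}w)$, where $\omega$ is a state.
For an $N\geq j$ depending only on $M,\mu,\epsilon$, we obtain $\|Xp\|\leq\rho$.

Put $t=e^j$. Because $Xx=q\geq0$ and $X^2x\geq0$, we have
$$e^{-sX}x\leq x\quad(s\geq0),\qquad e^{tX}x\geq x+tq.$$
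From $w\leq2\rho x$ we get $e^{-sX}w\leq3\rho$ for $s\geq0$, so
$$e^{-tX}p=p-\int_0^te^{-sX}w\,ds\geq p-3\rho t.$$
By (3) with $k=j$,
$$x-p=q+\tfrac14y\geq-\tfrac14e^{(\mu-1)j}(1+tq)
\geq-\tfrac12e^{(\mu-1)j}e^{tX}x.$$
Applying the positive operator $e^{-tX}$ gives
$$x\geq e^{-tX}x\geq e^{-tX}p-e^{(\mu-1)j}\geq p-\epsilon/8.$$
Thus $q+y/4\geq-\epsilon/8$. The same argument applies to $-y$, and so
$$\pm y\leq4q+\epsilon/2.\eqno(4)$$

Now let $y\in W$ and $q=\iota(1_B)$ be arbitrary. Let $U\supseteq B$ be open in
$[0,1]$, and let ${\cal K}$ be the convex set of continuous $0\leq f\leq1$ whose
closed support lies in $U$. By (3) we can choose nets $y_\alpha\in V$,
$f_\alpha\in{\cal K}$ and $0\leq v^\pm_{\alpha,k}\in V$ such that, weak$^*$,
$$y_\alpha\to y,\qquad\iota(f_\alpha)\to\iota(1_U),\qquad
v^\pm_{\alpha,k}\to e^{\mu k}(\iota(1_U)+e^{-k})\pm y\quad(k\leq N).$$
The differences $e^{\mu k}(\iota(f_\alpha)+e^{-k})\pm y_\alpha-v^\pm_{\alpha,k}$
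tend weakly to $0$ in $V^{2N+2}$. By Mazur's theorem, every tail of the net has a
convex combination for which all these differences have norm at most $e^{-N}$. So
every convex weak$^*$ neighbourhood of $y$ contains some $\tilde y\in V$ such that,
for some $f\in{\cal K}$,
$$\pm\tilde y\leq2e^{\mu k}(\iota(f)+e^{-k})\qquad(k\leq N).$$
Apply (4) to $\tilde y/2$ and the support of $f$. This gives
$\pm\tilde y\leq8\iota(1_U)+\epsilon$, and hence $\pm y\leq8\iota(1_U)+\epsilon$.
For each state $\omega$ of $V$ the measure $\omega\iota$ is outer regular. Taking
the infimum over $U$ completes the proof. $\Box$

{\bf Lemma 3.5.} If $\delta$ is a generator for a spectral element $p$, then each
point of the spectrum of $\delta$ has real part $0$, $\frac12$ or $1$.

Proof. Put $q=1-p$. Give the complexification $W_{\mathbb{C}}$ the norm
$\sup_\omega|\omega(y)|$, taken over states. By (2), $\|G_t\|\leq\max(1,e^t)$, so
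the real parts lie in $[0,1]$. Suppose that $z$ is an approximate eigenvalue with
$\mu={\rm Re}\,z\in(0,\frac12)$. Choose an integer $s$ with $e^{\mu s}>37$, and
take $N\geq s$ from Lemma 3.4 with $\epsilon=e^{-s}$. There is a unit vector
$y=y_1+iy_2$ with $\|G_ky-e^{kz}y\|\leq1$ for $0\leq k\leq N$. Then
$\|G_ky\|\leq2e^{\mu k}$, so by (2) both $y_1/2$ and $y_2/2$ satisfy (3). Hence
$\pm y_l\leq16q+2e^{-s}$ for $l=1,2$, and $\|G_sy\|\leq36$. But
$\|G_sy\|\geq e^{\mu s}-1>36$, a contradiction.

Replacing $\delta$ by $I-\delta$ and interchanging $p$ and $q$ excludes
$\frac12<\mu<1$. Thus the boundary of the spectrum, which consists of approximate
eigenvalues, lies on the three stated lines. Every vertical line which meets the
spectrum also meets its boundary, and the lemma follows. $\Box$

The Riesz projections $P_0,P_{1/2},P_1$ for these three parts of the spectrum are
real operators. Denote their ranges in $W$ by $W_0,W_{1/2},W_1$, and put
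$$T_p=P_1+\tfrac12P_{1/2}.$$
The spaces $W_0$ and $W_0+W_{1/2}$ consist of the $y$ for which $\|G_ty\|$ is
$O(e^{t/4})$ and $O(e^{3t/4})$, respectively, as $t\to+\infty$. The same two
conditions as $t\to-\infty$ describe $W_{1/2}+W_1$ and $W_1$. By the last formula
in (2), the three spaces and $T_p$ depend only on $p$. For the same reason, $T_p$
commutes with every order automorphism $g$ which satisfies, for some $c>0$,
$$c^{-1}p\leq gp\leq cp,\qquad c^{-1}q\leq gq\leq cq.\eqno(5)$$

{\bf Theorem 3.6.} For each spectral element $p=\iota(1_B)$ we have $T_p\in\g$,
$\|2T_p-I\|\leq1$, and $T_p\iota(g)=\iota(1_Bg)$ for all bounded Borel $g$.

Proof. The last assertion holds because $\delta$ fixes $\iota(1_Bg)$ and
annihilates $\iota((1-1_B)g)$.

Consider ${\rm ad}\,\delta=[\delta,\cdot\,]$ on the bounded operators of
$W_{\mathbb{C}}$. On the subspace of operators $P_jXP_k$ it is the difference of
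commuting left and right multiplications, so its spectrum there has real part
$j-k$. Its whole spectrum is thus a compact subset of five vertical lines, and has
connected complement. It follows that its resolvents and Riesz projections preserve
each closed invariant subspace, in particular $\g+i\g$. Hence, for $X\in\g$, the
real operators $X_r=\sum_{j-k=r}P_jXP_k$ lie in $\g$, and so does
$$e^{tT_p}Xe^{-tT_p}=\sum_re^{rt}X_r.$$
Therefore $e^{tT_p}$ normalizes $\Gamma$. For $g\in\Gamma$ we get
$$e^{tT_p}g1=(e^{tT_p}ge^{-tT_p})(q+e^tp)\geq0.$$
By Lemma 3.1(iii), $e^{tT_p}$ is positive, that is, $T_p\in\g$.

Consequently $P_0=\lim_{t\to-\infty}e^{tT_p}$ and
$P_1=\lim_{t\to+\infty}e^{-t}e^{tT_p}$ are positive. Since $P_01+P_11=1$, the
operator $2T_p-I=P_1-P_0$ is a contraction. $\Box$

\vskip 0.1in
{\bf 4. The Jordan Product on $V(E)$}

We keep the assumptions of Section 3 for the next two lemmas. The first one adapts
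the commutator argument of Iochum and Shultz ([18]).

{\bf Lemma 4.1.} If $p$ and $r$ are spectral elements, of possibly different
flats, then $T_pr=T_rp$.

Proof. Let $X\in\g$ and $q=1-p$. As in the proof of Lemma 3.4, (1) gives
$\|G_tXp\|=O(e^{t/2})$ as $t\to-\infty$. So $Xp\in W_{1/2}+W_1$. Symmetrically,
$Xq\in W_0+W_{1/2}$. Hence
$$[T_p,X]1=(T_p-I)Xp+T_pXq\in W_{1/2}.$$
Put $Y=[T_p,T_r]\in\g$ and $y=Y1=T_pr-T_rp$. We have shown that $T_py=y/2$, and by
symmetry $T_ry=y/2$. Thus $Yy=0$, and $1+ty=e^{tY}1\geq0$ for all real $t$. This
forces $y=0$. $\Box$

{\bf Lemma 4.2.} For each flat $\iota$, the assignment
$1_B\mapsto T_{\iota(1_B)}$ extends to a linear contraction $f\mapsto T^\iota_f$
on bounded Borel functions. The $T^\iota_f$ commute with each other, and for any
second flat $\kappa$,
$$T^\iota_f\iota(g)=\iota(fg),\qquad T^\iota_f\kappa(g)=T^\kappa_g\iota(f).\eqno(6)$$

Proof. Let $p=\iota(1_B)$ and $r=\iota(1_D)$. Since
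$e^{tT_r}\iota(g)=\iota(e^{t1_D}g)$, the automorphism $e^{tT_r}$ satisfies (5). So
$T_r$ commutes with $T_p$. If $B$ and $D$ are disjoint, then
$Y=T_{p+r}-T_p-T_r$ is therefore diagonalizable, with finitely many real
eigenvalues. But $Y\in\g$ and $Y1=0$, so every $e^{tY}$ is an isometry. Hence
$Y=0$.

This defines $T^\iota_f$ linearly on simple functions. A simple function with
$|f|\leq1$ is a convex combination of functions $2\cdot1_B-1$, so
$\|T^\iota_f\|\leq1$ by Theorem 3.6. Extend by continuity. The identities (6)
follow from Theorem 3.6 and Lemma 4.1. $\Box$

{\bf Theorem 4.3.} Let $V$ be a complete order unit space whose $M$-regular
elements are dense in $[0,1]_V$ for some $M$. Then $V$ is a JB-algebra with the
given order and unit, and $\iota(f)\bullet\iota(g)=\iota(fg)$ for every $M$-flat
and all $f,g\in C[0,1]$.

Proof. Let $w=\sum_j\beta_j\kappa_j(u)$ be a linear combination of regular
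elements. For $v\in V$ put $v\bullet w=\sum_j\beta_jT^{\kappa_j}_uv\in W$. By (6),
for every flat $\iota$ and continuous $f$,
$$\iota(f)\bullet w=T^\iota_fw.\eqno(7)$$
The elements $\iota(f)$ with $\|f\|\leq1$ are dense in the unit ball of $V$. So (7)
shows that $v\bullet w$ does not depend on the expression for $w$, and that
$\|v\bullet w\|\leq\|v\|\|w\|$. We obtain a continuous bilinear map
$V\times V\to W$, and (7) holds for all $w\in V$. By (6) this map is symmetric and
$\iota(f)\bullet\iota(g)=\iota(fg)$. It has $1$ as identity.

By density, $v\bullet v\in[0,1]_V$ whenever $\|v\|\leq1$. By polarization the
product takes its values in $V$. For $v=\iota(f)$,
$$v\bullet((v\bullet v)\bullet w)=T^\iota_fT^\iota_{f^2}w
=T^\iota_{f^2}T^\iota_fw=(v\bullet v)\bullet(v\bullet w).$$
This is the Jordan identity, and it extends to all $v$ by continuity. $\Box$

We can now prove the main theorem. We use the fact that a unital order isomorphism
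between JB-algebras is a Jordan isomorphism ([19], Chapter 2). Two elements of a
JB-algebra {\it operator commute} if their multiplication operators commute. By
[8], this holds exactly when they generate an associative subalgebra, the
elements which operator commute with a given set form a subalgebra, and in a
norm closed Jordan algebra of self-adjoint operators the relation is ordinary
commutation.

{\bf Theorem 4.4.} Let $E$ be a gentle sequential effect algebra with a coin. Then
$V(E)$ has a unique product $\bullet$ making it a JB-algebra with the given order
and unit. Its state space is $S(E)$, and $a\mapsto\hat a$ maps $E$ onto a dense
subset of its effects. Moreover:

(i) If $a|b$, then $\hat a$ and $\hat b$ operator commute and
$\widehat{a\circ b}=\hat a\bullet\hat b$.

(ii) If $\hat a$ is invertible, there is a Jordan automorphism $\alpha_a$ fixing
$\hat a$ such that $\widehat{a\circ b}=U_{\hat a^{1/2}}\,\alpha_a(\hat b)$ for all
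$b\in E$.

Conversely, every nonzero unital JB-algebra is isomorphic to $V(E)$ for some such $E$.

Proof. The first assertions follow from Lemma 2.1 and Theorems 2.3 and 4.3, which
also give $\widehat{c\circ c}=\hat c\bullet\hat c$ for all $c\in E$. If $a|b$,
apply this to $a$, $b$ and $a/2\oplus b/2$, and expand in a block containing $a$
and $b$. We get $\widehat{a\circ b}=\hat a\bullet\hat b$. So the image of a block
spans an associative subalgebra, and (i) follows.

For (ii), choose $k$ with $2^{-k}<\min\hat a$. By Lemma 2.1,
$d_n=2^{-k}\sum_{j<n}(a')^j$ belongs to $E$. It is compatible with $a$, and
$a\circ d_n=2^{-k}(1-(a')^n)$. By Lemma 2.2,
$2^kL_aL_{d_n}=2^kL_{d_n}L_a\to I$. Hence $L_a$ has a positive inverse, and
$\alpha_a=U_{\hat a^{-1/2}}L_a$ is a unital order automorphism. It fixes $\hat a$
because $L_a\hat a=\hat a\bullet\hat a$.

For the converse, give the effects of the JB-algebra the sequential product
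$U_{a^{1/2}}b$ ([8]). It is uniformly continuous, and hence gentle. $\Box$

{\bf Corollary 4.5.} For a nonzero complete order unit space $V$ the following are
equivalent: $V$ is a JB-algebra; $[0,1]_V$ has a sequential product which is
uniformly continuous in norm; $[0,1]_V$ has a gentle sequential product. $\Box$

Fix $n$ parties with finitely many settings and outcomes. Suppose that party $i$
has effects $a^i_{x,o}\in E$ with $\bigoplus_oa^i_{x,o}=1$ for each setting $x$,
and that effects of different parties are compatible. A state $\omega$ gives the
{\it correlation}
$$P(o_1,\ldots,o_n\,|\,x_1,\ldots,x_n)
=\omega(a^1_{x_1,o_1}\circ\cdots\circ a^n_{x_n,o_n}).$$
The correlations of vector states on ${\cal E}(H)$ with the L\"uders product, for
arbitrary $H$, are the {\it commuting operator correlations}. They form a compact
convex set, since they are the image of the state space of the universal
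$C^*$-algebra generated by such effects.

{\bf Corollary 4.6.} The correlations of gentle sequential effect algebras with a
coin are exactly the commuting operator correlations.

Proof. One inclusion is clear. For the other, Theorem 4.4(i) lets us compute $P$
in $V(E)$ with the product $\bullet$. By the Krein--Milman theorem we may suppose
that $\omega$ is pure. By [7], $\omega$ then factors through a homomorphism onto
either a Jordan algebra of self-adjoint operators or $H_3(\mathbb{O})$. In the
first case the effects of different parties become commuting operators, and we
extend $\omega$ to the generated $C^*$-algebra and apply the GNS construction.

In the second case let $J_i\subseteq H_3(\mathbb{O})$ be the unital subalgebra
generated by the effects of party $i$. Different $J_i$ operator commute. If at most
one $J_i$ differs from $\R1$, then $P$ is the product of its marginals, and is
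realized by scalars. Otherwise, say $J_1,J_2\neq\R1$. As $H_3(\mathbb{O})$ has
rank three, $J_2$ contains a projection of rank one. The commutant of such a
projection is isomorphic to $\R\oplus H_2(\mathbb{O})$. So $J_1$ has a character
and is not simple. Its centre therefore contains a projection of rank one, and all
the $J_i$ lie in the commutant of that projection. Since $H_2(\mathbb{O})$ is a
spin factor, $\R\oplus H_2(\mathbb{O})$ is isomorphic to a Jordan algebra of
self-adjoint operators, and the first case applies. $\Box$

\vskip 0.1in
{\bf 5. Sequential Products on a $C^*$-Algebra}

Theorem 4.4(ii) leaves an automorphism undetermined. We now find it for uniformly
continuous products on the set ${\cal E}({\cal A})$ of effects of a unital
$C^*$-algebra. We put $0^{1/2+it}=0$.

{\bf Theorem 5.1.} Let $\circ$ be a uniformly continuous sequential product on
${\cal E}({\cal A})$, and let $\pi$ be an irreducible representation of ${\cal A}$
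on $H$ with $\dim H\neq2$. Then there is $t\in\R$ such that
$$\pi(a\circ b)=\pi(a)^{1/2+it}\,\pi(b)\,\pi(a)^{1/2-it}
\qquad(a,b\in{\cal E}({\cal A})).$$

Proof. By Theorem 4.4, compatible effects commute in ${\cal A}$ and satisfy
$a\circ b=ab$. The effects compatible with a given one form a closed set. By the
polynomial approximation in Theorem 2.3, if this set contains $a$, it contains
every effect in $C^*(a,1)$.

For self-adjoint $x,y$, write $x|y$ if all effects of $C^*(x,1)$ are compatible
with all effects of $C^*(y,1)$. By the preceding paragraph and (S5), the $y$ with
$x|y$ form a real linear space, and any two continuous functions of one element
are compatible. Positive elements with product zero are functions of their
difference. Consequently $x|y$ whenever $y\geq0$ and $xy=0$.

For $x\geq0$ define $\delta_x$ by $L_{\exp(-sx)}=e^{-s\delta_x}$, $s\geq0$. Extend
it to self-adjoint $x$ by $\delta_{x+\lambda}=\delta_x+\lambda I$. These are order
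derivations, by Theorem 4.4(ii). The map $x\mapsto\delta_x$ is additive on
compatible pairs and homogeneous. It is uniformly continuous on bounded sets,
since $\delta_x=-s^{-1}\log L_{\exp(-sx)}$ for $x\geq0$ and small $s$. Put
$$k_xy=\delta_xy-\tfrac12(xy+yx).$$
Then $k_x$ is an order derivation, and $k_xy=0$ when $x|y$. In particular
$k_x1=0$, so $k_x$ generates Jordan automorphisms and is a Jordan derivation. A
bounded Jordan derivation of a $C^*$-algebra is a derivation ([22]), and a
derivation is implemented by a bounded operator in each representation
([23], Section 8.6). Thus $\pi(k_xy)=i[h_x,\pi(y)]$ for a self-adjoint $h_x$,
unique up to a scalar. It suffices to find $t$ such that $h_x-t\pi(x)$ is always a
scalar. Indeed, exponentiating then gives the formula for invertible $a$, and
continuity gives it for all $a$. We may suppose that $\dim H\geq3$.

We first claim that, if $b_\nu$ are effects with $\|(x-\alpha)b_\nu\|\to0$ for a
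real number $\alpha$, then
$$\|k_xb_\nu\|\to0,\qquad\|k_{x+sb_\nu}-k_x-sk_{b_\nu}\|\to0
\quad(s\in\R).\eqno(8)$$
To see this, take a continuous $f$ which is uniformly close to the identity
function and equals $\alpha$ on a neighbourhood of $\alpha$. Take a continuous
$0\leq g\leq1$ supported in that neighbourhood, with $g(\alpha)=1$. Then
$g(x)b_\nu g(x)$ is compatible with $f(x)$, and its distance from $b_\nu$ tends to
$0$. For this pair both expressions in (8) vanish, so the claim follows from
uniform continuity.

Let $\xi,\zeta$ be orthogonal unit vectors. By Kadison's transitivity theorem
([23], Section 2.7) there is an effect $c$ with $\pi(c)\xi=\xi$ and
$\pi(c)\zeta=0$. Let $(e_\nu)$ be a right approximate unit of effects for the
closed left ideal ${\cal N}=\{y:\pi(y)\xi=0\}$. As in the excision of pure states
([24]), put $b_\nu=c(1-e_\nu)c$. Then $\pi(b_\nu)\xi=\xi$, $\pi(b_\nu)\zeta=0$,
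and $\|yb_\nu\|\to0$ for $y\in{\cal N}$. Each vector orthogonal to $\xi$ is fixed
by $\pi(y)$ for some self-adjoint $y\in{\cal N}$. Hence $\pi(b_\nu)$ converges
strongly to the projection $P_\xi$ onto $\mathbb{C}\xi$.

If $\pi(x)\xi=\alpha\xi$, then (8) applies and gives $[h_x,P_\xi]=0$. So $h_x$ acts
as a scalar on each eigenspace of $\pi(x)$. Put
$$\Delta_x(\xi,\zeta)=\langle h_x\xi,\xi\rangle-\langle h_x\zeta,\zeta\rangle .$$
By Kaplansky's density theorem, this is a bounded linear function of $k_x$. If also
$\pi(x)\zeta=\beta\zeta$, then $\xi$ and $\zeta$ lie in one eigenspace of
$\pi(x-(\alpha-\beta)b_\nu)$. So (8) gives
$\Delta_x(\xi,\zeta)-(\alpha-\beta)\Delta_{b_\nu}(\xi,\zeta)\to0$. Comparing with
the case $x=c$, we find
$$\Delta_x(\xi,\zeta)=(\alpha-\beta)\,t(\xi,\zeta),$$
where $t(\xi,\zeta)$ does not depend on $x$. Clearly $t(\xi,\zeta)=t(\zeta,\xi)$.
If $\zeta'$ is another unit vector orthogonal to $\xi$, choose $x$ with
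$\pi(x)\xi=\xi$ and $\pi(x)\zeta=\pi(x)\zeta'=0$. This gives
$t(\xi,\zeta)=t(\xi,\zeta')$. Since $\dim H\geq3$, $t(\xi,\zeta)$ is a constant $t$.
Thus $h_x-t\pi(x)$ acts as a scalar on the span of all eigenvectors of $\pi(x)$.

Finally, let $x$ be self-adjoint and let $\xi,\zeta$ be any unit vectors.
Approximate $\pi(x)$ within $\epsilon$ by a self-adjoint operator $D$ with finite
spectrum. Then $\xi$ and $\zeta$ lie in a finite dimensional $D$-invariant
subspace. By Kadison's theorem there is a self-adjoint $y$ with
$\|y\|\leq2\epsilon$ such that $\pi(x+y)=D$ on this subspace. Apply the preceding
result to $x+y$ and let $\epsilon\to0$. We find that $h_x-t\pi(x)$ has equal
expectations in $\xi$ and $\zeta$. So it is a scalar. $\Box$

{\bf Corollary 5.2.} Let ${\cal A}\not\cong M_2(\mathbb{C})$ be a simple unital
$C^*$-algebra with a tracial state $\tau$. The uniformly continuous sequential
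products on ${\cal E}({\cal A})$ are exactly the products
$a^{1/2+it}ba^{1/2-it}$, $t\in\R$.

Proof. Theorem 5.1 shows that there are no others. Each of these products is
uniformly continuous and satisfies (S1) and (S2). It equals $ab$ when $ab=ba$, and
it vanishes only when $ab=0$, which gives (S3). For the normal element
$y=b^{1/2+it}$ we have
$$\tau([a,y]^*[a,y])=2\tau(a^2b)-2\tau(ayay^*)
=2\tau\big(a(a\circ b-b\circ a)\big).$$
The trace is faithful, so $a|b$ if and only if $ab=ba$. Now (S4) and (S5) follow,
because $s\mapsto s^{1/2+it}$ is multiplicative. $\Box$

\vskip 0.1in
{\bf 6. Sequential Products without a Jordan Structure}

It remains to show that (G) cannot be omitted. Let $Z_0$ be a real vector space of
dimension at least two with a distinguished vector $1\neq0$. Given $Z_n$, form a
set $X_n$ by choosing one nonscalar vector from each two dimensional subspace of
$Z_n$ which contains $1$ and lies in no previously constructed algebra $\R[x]$.
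Obtain $Z_{n+1}$ by adjoining new independent vectors $x^2,x^3,\ldots$ for each
$x\in X_n$. Then $Z=\bigcup_nZ_n$ is the union of the polynomial algebras $\R[x]$,
and any two of them meet only in $\R1$.

{\bf Lemma 6.1.} Suppose that $Z$ is ordered, with order unit $1$, so that in each
$\R[x]$ products of positive elements are positive. Suppose that there are positive
linear projections $R_x$ of $Z$ onto $\R[x]$ which are faithful, that is,
annihilate no nonzero positive element. Put $\lambda\circ b=\lambda b$ for scalars
$\lambda$, and $a\circ b=aR_x(b)$ for nonscalar $a\in\R[x]$. Then $\circ$ is a
sequential product on $[0,1]_Z$.

Proof. We have $0\leq a\circ b\leq a$, and (S1) and (S2) are clear. Since
$a\circ b=0$ only if $a=0$ or $b=0$, (S3) holds. If $a$ and $b$ lie in one algebra,
then $a\circ b=ab=b\circ a$. Otherwise $a\circ b$ and $b\circ a$ are nonconstant
polynomials in different algebras, so they differ. Thus $a|b$ means that $a$ and
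$b$ lie in one algebra. This gives (S5) and the first part of (S4). For nonscalar
$a,b\in\R[x]$ the product $ab$ is nonscalar, so
$a\circ(b\circ c)=abR_x(c)=(a\circ b)\circ c$. If $a$ or $b$ is a scalar, the same
identity follows from homogeneity. $\Box$

{\bf Theorem 6.2.} (i) Every nonempty compact convex subset $K$ of a locally convex
space is the state space of a sequential effect algebra with a coin.

(ii) There is an (Archimedean) order unit space with a sequential product on its
effects whose completion is not a JB-algebra.

Proof. (i) If $K$ is a point, take $[0,1]$. Otherwise let $Z_0$ be the space of
continuous affine functions on $K$. Extend its identity map to a linear map
$Q:Z\to Z_0$ inductively, as follows. If $Qx$ has minimum $\alpha$ and maximum
$\beta$, put $Qf(x)=\ell_f(Qx)$, where $\ell_f$ is affine and agrees with $f$ at
$\alpha$ and $\beta$. Declare $z\geq0$ if $z=0$ or $Qz$ is strictly positive. A
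nonzero $f(x)$ is then positive exactly when $f(\alpha)>0$ and $f(\beta)>0$.

Choose points $k_\alpha,k_\beta\in K$ at which $Qx$ takes the values
$\alpha,\beta$, equal points if $\alpha=\beta$. Let $R_x$ be the identity on
$\R[x]$. On a linear complement of $\R[x]$, let $R_xz$ be the polynomial of least
degree with the values $Qz(k_\alpha),Qz(k_\beta)$ at $\alpha,\beta$. Then $R_xz$
has these two values for every $z\in Z$, so $R_x$ is positive and faithful, and
Lemma 6.1 applies. The states of $[0,1]_Z$ are the positive unital functionals on
$Z$. They vanish on $\ker Q$, and hence correspond to the points of $K$.

(ii) Let $Z_0$ be the space of affine functions on the square $[-1,1]^2$. Suppose
that $Z_n$ is an order unit space. Normalize each $x\in X_n$ so that its values on
states fill $[-1,1]$. Extend a state $\sigma$ of $Z_n$ to $Z_{n+1}$ by
$f(x)\mapsto\int f\,d\nu_x$, where the $\nu_x$ are any probability measures on
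$[-1,1]$ with means $\sigma(x)$. These functionals separate points. We order
$Z_{n+1}$ by all of them, which extends the order of $Z_n$. Then $Z$ is an order
unit space, and $f(x)\geq0$ means that $f\geq0$ on $[-1,1]$.

We need one observation. Suppose that a positive element
$v+\sum_{z\in X_n}f_z(z)$, $v\in Z_n$, is annihilated by such a functional, and that
some $\nu_z$ dominates a positive multiple of Lebesgue measure. Then $f_z$ is
affine, because $\nu_z$ can be perturbed by any small polynomial density
orthogonal to the affine functions. In particular, by induction each $Z_n$ has a
faithful state.

Fix $x\in X_n$, a faithful state $\phi$ of $Z_n$, and states $\sigma_\pm$ with
$\sigma_\pm(x)=\pm1$. For $t\in[-1,1]$ put $s=(1-t^2)/4$ and
$$\omega_t=s\phi+\tfrac12\big(1+t-s\phi(1+x)\big)\sigma_+
+\tfrac12\big(1-t-s\phi(1-x)\big)\sigma_- .$$
These are states with $\omega_t(x)=t$, and $\omega_0$ is faithful. Identify $\R[x]$
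with the polynomials in $t$. Define $R=R_x$ by $(Rv)(t)=\omega_t(v)$ on $Z_n$, and
as the identity on $\R[x]$. For each other $z\in X_m$, $m\geq n$, put inductively
$r=Rz$, $d=(1-r^2)/2$ and
$$Rf(z)=\frac d2\int_{-1}^1f+\frac{1+r-d}{2}f(1)+\frac{1-r-d}{2}f(-1).$$
On each $Z_{m+1}$ and for each $t$, the map $y\mapsto(Ry)(t)$ is one of the
defining functionals. So $R$ is positive.

Suppose that $R$ is faithful on $Z_m$, as it is for $m=n$. Let
$0\leq y\in Z_{m+1}$ and $Ry=0$. The polynomials $d=R(1+z)R(1-z)/2$ are nonzero, so
the observation applies to each $z\in X_m$ other than $x$. If $m>n$, then
$y\in Z_m$ and $y=0$. If $m=n$, then $y=v+g(x)$ with $v\in Z_n$. The function
$\sigma\mapsto\sigma(v)+g(\sigma(x))$ is nonnegative on the states of $Z_n$ and
vanishes at $\omega_0$. Differentiating along segments from $\omega_0$ gives
$v+g(0)+g'(0)x\geq0$. The faithful state $\omega_0$ annihilates this element, so
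it is zero. Thus $y\in\R[x]$, and $y=Ry=0$. Hence $R$ is faithful on $Z$, and Lemma
6.1 applies.

Taking every $\nu_x$ to be supported on $\{-1,1\}$ extends the points $k$ of the
square to states $\psi_k$ of $Z$ which depend affinely on $k$. Let $v_1,v_2$ be the
coordinate functions, and suppose that the completion of $Z$ is a JB-algebra. The
centre of the square is the midpoint of both diagonals, so the Cauchy--Schwarz
inequality at the corners gives $\psi_0((v_1\pm v_2)^2)\geq4$. But
$(v_1+v_2)^2+(v_1-v_2)^2=2v_1^2+2v_2^2\leq4$, a contradiction. $\Box$

{\bf Remark 1.} Theorem 4.4 can be read as an alternative. In a sequential effect
algebra with a coin, either the state space is that of a JB-algebra, or there are
measurements arbitrarily close to certainty which change some later probability by
nearly $\frac12$ or more. Theorem 6.2 shows that the first possibility can fail.
Axiom (S3) was not used in obtaining the Jordan product.

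{\bf Remark 2.} In finite dimension, continuity of $a\mapsto a\circ b$ at $a=1$ for
each $b$ implies (G), so Theorem 4.4 contains the finite dimensional theorem of [9].
In infinite dimension, (G) asks for a bound which is uniform in $b$. We have not
decided whether continuity for each fixed $b$ would suffice there, nor whether the
constant $\frac12$ is the best one.

{\bf Remark 3.} Liu and Wu suggested that the parameter $t$ in their product
describes a physical change of phase ([4]). Theorem 5.1 shows that, for uniformly
continuous products on $C^*$-algebras, no other departure from the L\"uders rule
can occur in an irreducible representation of dimension other than two. It does not
assert that every $t$ occurs in the absence of a trace. In dimension two the
parameter may depend on the eigenbasis of the first effect ([5], Example 3.2).

\vskip 0.2in
{\bf References}

[1] Gudder S, Greechie R 2002 Rep. Math. Phys. 49 87

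[2] Foulis D J, Bennett M K 1994 Found. Phys. 24 1331

[3] Gudder S 2005 Int. J. Theor. Phys. 44 2199

[4] Liu W, Wu J 2009 J. Phys. A 42 185206 (arXiv:0812.0630)

[5] Shen J, Wu J 2009 {\it Sequential product on standard effect algebra
${\cal E}(H)$} (arXiv:0905.0596)

[6] Hanche-Olsen H, St\o rmer E 1984 {\it Jordan Operator Algebras} (Pitman, Boston)

[7] Alfsen E M, Shultz F W, St\o rmer E 1978 Adv. Math. 28 11

[8] van de Wetering J 2019 {\it Commutativity in Jordan operator algebras}
(arXiv:1912.01903)

[9] van de Wetering J 2019 J. Math. Phys. 60 062201 (arXiv:1803.11139)

[10] Westerbaan A, Westerbaan B, van de Wetering J 2020 Quantum 4 378

[11] Jen\v cov\'a A, Pulmannov\'a S 2023 Int. J. Theor. Phys. 62 193

[12] Winter A 1999 IEEE Trans. Inform. Theory 45 2481

[13] Roelands M, Tiersma S 2025 {\it An order-theoretic characterization of
JB-algebras} (arXiv:2507.09526)

[14] Wakakuwa E 2021 {\it Gentle measurement as a principle of quantum theory}
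(arXiv:2103.15110)

[15] Niestegge G 2011 {\it Three-slit experiments and quantum nonlocality}
(arXiv:1104.0091)

[16] Cabello A 2026 {\it Plenitude of ideal correlations explains quantum theory}
(arXiv:2611.21448)

[17] Connes A 1974 Ann. Inst. Fourier 24 (4) 121

[18] Iochum B, Shultz F W 1983 J. Funct. Anal. 50 317

[19] Alfsen E M, Shultz F W 2003 {\it Geometry of State Spaces of Operator
Algebras} (Birkh\"auser, Boston)

[20] Goodearl K R 1986 {\it Partially Ordered Abelian Groups with Interpolation}
(American Mathematical Society, Providence)

[21] Alfsen E M, Shultz F W 2001 {\it State Spaces of Operator Algebras}
(Birkh\"auser, Boston)

[22] Sinclair A M 1970 Proc. Amer. Math. Soc. 24 209

[23] Pedersen G K 1979 {\it $C^*$-Algebras and their Automorphism Groups}
(Academic Press, London)

[24] Akemann C A, Anderson J, Pedersen G K 1986 Canad. J. Math. 38 1239

\end{document}
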